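\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Black hole mergers in Einstein-scalar-Gauss-Bonnet gravity
without a weak coupling assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct binary black hole mergers that solve the full equations of
Einstein-scalar-Gauss-Bonnet (ESGB) gravity, without assuming that the coupling
is small on the scale of the lighter black hole. We prove that every stationary,
asymptotically flat black hole of the theory, whatever its spin and scalar hair,
occurs in a smooth solution in which it merges with a sufficiently massive
companion. No trapped surface encloses both holes on the initial slice, and later
slices contain a common apparent horizon. The equations are hyperbolic throughout
this solution if and only if they are hyperbolic on and outside the horizon of the
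isolated black hole. We treat fast head-on collisions that start at an arbitrarily
large radius. We also treat mergers without symmetry, in which the lighter hole
starts near the horizon of a Kerr black hole of any subextremal spin, and we
continue these for any prescribed time after the merger. Simulations have indicated
that mergers tolerate nearly the same couplings as single black holes. For the
large mass ratio mergers constructed here, the two ranges are exactly equal.
\end{abstract}

\maketitle

\section{Introduction}

Gravitational wave observations can test an alternative to general relativity (GR)
only if that theory predicts what happens when black holes merge. For
Einstein-scalar-Gauss-Bonnet (ESGB) gravity it is not obvious that it does. Its black
holes carry scalar hair~\cite{SZ,DHR}, and its equations can lose hyperbolicity when
the coupling $\lambda$ is comparable to the square of the black hole mass
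$m$~\cite{RP}. One therefore needs to know whether a merger can destroy
hyperbolicity at couplings that a single black hole tolerates.

Kov\'acs and Reall showed that the theory is locally well posed at weak coupling,
using a modified generalized harmonic (MGH) formulation~\cite{KR}. East and Ripley
implemented this formulation and simulated mergers in shift-symmetric ESGB
gravity~\cite{ER}. Their head-on collisions remained hyperbolic outside the horizons
up to $\lambda/m^2=0.18$ for equal masses, and they reached $\lambda/m^2=0.1$ at
mass ratio 4:1. The estimated limit for a single spherical black hole is
$\lambda/m^2\approx0.23$.

Later simulations have covered longer inspirals and other
parameters~\cite{CRE,ADCFY,CAC,Lara}, and the merger of unequal masses has proved
especially difficult. Many runs of Ref.~\cite{CRE} failed at this stage, which was
tentatively attributed to elliptic regions. Reference~\cite{ADCFY} reached mass ratio
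3:1 by switching off the coupling inside the horizons. At infinite mass ratio,
Frassino, Lopes and Rocha~\cite{FLR} traced the event horizon numerically for the
whole range of static hairy black holes. They followed Emparan and
Mart\'inez~\cite{EM} in taking the geometry to be that of the small hole in isolation.
On the rigorous side, ESGB initial data have been constructed at weak
coupling~\cite{Kovacs}. In vacuum GR, Hintz has glued small black holes into initial
data and, with a positive cosmological constant, has constructed complete extreme
mass ratio mergers~\cite{Hintz}. His evolution argument relies on the linear stability
of the small Kerr black hole, for which we know of no analogue at finite ESGB
coupling. To our knowledge, no merger involving a hairy black hole has been proved
to solve the ESGB equations.

Here we prove that such mergers exist. The lighter hole can be any stationary black
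hole of the theory, so we impose no bound on $\lambda/m^2$. The resulting spacetime is
hyperbolic precisely when that black hole is. Compared with Ref.~\cite{ER}, this
replaces numerical evidence by a proof, and it closes the gap between the couplings
allowed for the binary and for the single hole. Compared with Ref.~\cite{FLR}, the
mass ratio is finite and the field equations hold everywhere. The price is that the
mass ratio must be large and the initial data specially prepared. We prove nothing
about comparable masses or about the inspiral.

The idea is to make the data agree exactly with the stationary solution in a ball
much larger than the small hole, and to let the hole cross the large horizon before
any signal from the edge of the ball reaches it. All of the unknown dynamics then
takes place at weak coupling. For a distant starting point we use time dilation,
which shortens the fall in the frame of the small hole. The large hole looks flat in
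that frame, as in the limit introduced by Penrose~\cite{Penrose}. Localized gluing of
initial data is due to Corvino and to Chru\'sciel and Delay~\cite{Corvino}, and it was
combined with finite propagation speed to study several black holes in
Ref.~\cite{CM}. Two further steps are needed here. We move the obstruction to gluing
behind the large horizon. We also construct barriers that locate the trapped surfaces,
even though the gluing changes their expansion at leading order.

Section~\ref{sec:eom} gives the equations and the properties of the MGH formulation
that we use. Section~\ref{sec:con} sets up the construction.
Section~\ref{sec:res} states and proves the result, and Sec.~\ref{sec:disc} discusses
its scope. We set $G=c=1$, use signature $-+++$, and reserve $i,j$ for spatial indices.

\section{Equations of motion}\label{sec:eom}

\subsection{Four derivative scalar-tensor gravity}

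We consider the action
\begin{equation}
 S=\frac1{8\pi}\int d^4x\sqrt{-g}\left(\frac12R+X+\alpha(\phi)X^2
 +\beta(\phi)\mathcal G\right),\qquad X=-\frac12(\nabla\phi)^2 ,
\end{equation}
where $\mathcal G$ is the Gauss-Bonnet scalar. The functions $\alpha$ and $\beta$ are
$\ell^2$ times arbitrary smooth dimensionless functions, with $\ell$ a length.
Shift-symmetric ESGB gravity has $\alpha=0$ and $\beta=\lambda\phi$. We write
$u=(g,\phi)$ and denote the field equations~\cite{ER} by
$E[u]=(E^{ab},E^{(\phi)})=0$, where
\begin{align}
 E_{ab}&=G_{ab}-(1+2\alpha X)\nabla_a\phi\nabla_b\phi-(X+\alpha X^2)g_{ab}
 +2\delta^{efcd}_{pqg(a}g_{b)d}R^{pq}{}_{ef}\nabla^g\nabla_c\beta ,\\
 E^{(\phi)}&=\nabla_a\left[(1+2\alpha X)\nabla^a\phi\right]+\alpha'X^2+\beta'\mathcal G .
\end{align}
Diffeomorphism invariance gives $\nabla^aE_{ab}=-E^{(\phi)}\nabla_b\phi$ for any $u$.

Let $n^a$ be the future unit normal to a slice. The data on the slice are the induced
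metric $\gamma_{ij}$, the tensor $K_{ij}=\nabla_in_j$, and $\phi$ and
$\Pi=n^a\nabla_a\phi$. By the antisymmetry of the generalized Kronecker delta, the
constraints $\mathcal C=n^aE_{ab}$ depend only on these data. They involve at most two
spatial derivatives of $(\gamma,\phi)$ and one of $(K,\Pi)$. When $\phi=\Pi=0$ they
are the vacuum constraints of GR~\cite{ER,Kovacs}.

\subsection{Modified generalized harmonic formulation}

We use the auxiliary metrics $\tilde g^{ab}=g^{ab}-\tilde An^an^b$ and
$\hat g^{ab}=g^{ab}-\hat An^an^b$ of Ref.~\cite{ER}, with constants
$0<\tilde A<\hat A$. We fix the source functions by choosing a reference metric $g_*$,
with Christoffel symbols $\Gamma_*$, and set
\begin{equation}
 C^c=\tilde g^{ab}\left(\Gamma^c_{ab}-\Gamma^c_{*ab}\right),\qquad
 \mathcal F[u]=\left(E^{ab}-\hat P_d{}^{cab}\nabla_cC^d,\ E^{(\phi)}\right),
\end{equation}
where $\hat P_d{}^{cab}=\delta_d^{(a}\hat g^{b)c}-\frac12\delta_d^c\hat g^{ab}$.
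We solve $\mathcal F[u]=f$ on a slab $[0,t_0]\times\mathbb R^3$. The prescribed source
$f$ will be supported in regions that we later discard, so no boundary conditions are
needed.

Call a smooth field on the slab \emph{bounded} if its components, the inverse metric
and their derivatives are bounded, and the slices are uniformly spacelike. If $u$ is
bounded and $\ell$ is small enough, then $\mathcal F$ is strongly hyperbolic at
$u$~\cite{KR}. We use three consequences. The first two are derived in
Appendix~\ref{app:energy}.

\emph{(P1) Stability.} Let $u_0$ and $g_*$ be bounded, and fix $j$. For a sufficiently
large $k$, let $\mathfrak e$ be the sum of the $H^k$ norms of $f-\mathcal F[u_0]$ on the
slab and of the difference between the prescribed Cauchy data and those of $u_0$.
Suppose these differences lie in every Sobolev space. If $\ell$ and $\mathfrak e$ are
small, there is a smooth bounded solution on the slab, with
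$\|u-u_0\|_{C^j}\le C_1\mathfrak e$. The constants depend only on $t_0$, $j$, and
finitely many of the bounds on $u_0$ and $g_*$.

\emph{(P2) Finite speed.} Fix $c>1$. Let $u_*=(g_*,\phi_*)$ be bounded, with $g_*$
sufficiently close to the Minkowski metric $\eta$, and let $\ell$ be small. Suppose that
$\mathcal F[u]=E[u_*]$ in a cone $|y-y_0|+ct<R_0$, and that $u$ and $u_*$ have the same
data on its base. Then $u=u_*$ in the cone.

\emph{(P3) Constraint propagation.} Where $f=0$, the divergence of the metric equation
is a homogeneous linear wave equation for $C^a$, with principal part
$\hat g^{bc}\nabla_b\nabla_cC^a$. We always choose the initial time derivatives of the
lapse and shift so that $C^a=0$. The constraints then give $\partial_tC^a=0$
initially~\cite{KR}. Hence $C^a=0$ and $E[u]=0$ in any region where $f=0$, the initial
constraints hold, and the remaining boundary is a future boundary that is spacelike for
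$\hat g$. Note that every covector that is causal for $g$ is timelike for $\hat g$.

\section{Construction}\label{sec:con}

\subsection{The small black hole}

By a \emph{seed} we mean a smooth solution of $E[u]=0$ on
$\mathbb R\times(\mathbb R^3\setminus\text{an open ball})$, in coordinates $(T,x)$, with
the following properties. The fields do not depend on $T$, the slices of constant $T$
are spacelike, the boundary is a future Killing horizon, and
\begin{equation}\label{eq:decay}
 |x|^j\left|\partial^j(g-\eta,\phi)\right|\to0\quad\text{as }|x|\to\infty,
 \qquad j=0,1,2,\ldots
\end{equation}
We assume nothing about its spin, its stability, or the size of the coupling. Static and
rotating hairy seeds have been computed in Refs.~\cite{SZ,DHR}. To show that our result
does not depend on those computations to be nonempty, we prove in
Appendix~\ref{app:seed} that static hairy seeds exist for a range of $\lambda$.

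We can give the seed any velocity $V$, $|V|<1$, while keeping the slices uniformly
spacelike. Let $\chi_V$ rise from 0 to 1 at large radius, so slowly in $\ln|x|$ that
$|\partial(\chi_VV\cdot x)|<1$. Replace $T$ by $T+(\chi_V-1)V\cdot x$, and then apply the
Lorentz transformation with velocity $V$. The new time is a multiple of
$T+\chi_VV\cdot x$, whose gradient is uniformly timelike.

\subsection{The large black hole}\label{sec:large}

Let $M$ be the mass of the large hole. We introduce a small parameter $\epsilon$ and
measure lengths in units of $\epsilon M$. We always choose $M$ last. In these units both
$\ell$ and the size of the seed tend to zero as $M\to\infty$, while their ratio stays
fixed.

We work on the slab $0\le t\le2$ with coordinates $(t,y)$, and write $z=y^3$. The large
hole is described by a bounded metric $\bar g$ that depends on $\epsilon$ but not on $M$.
It is the Kerr metric, except in a region inside the horizon where we smooth out the
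singularity. We call that region the cap. The small hole will start at $y=0$, at a height
$h>0$ above the horizon, where
\begin{equation}\label{eq:h}
 h(1+|V|)<1-V^z .
\end{equation}
Define
\begin{equation}
 \sigma=z-t+h,\qquad \mathcal B_L=\{0\le t\le2,\ |y|\le L,\ z-t\ge-1\}.
\end{equation}
Unless we say otherwise, $O(\epsilon^n)$ refers to $C^k$ norms for a fixed large $k$. We
write $O_L$ when the constant depends on $L$. We need three properties of $\bar g$, which
we verify in Secs.~\ref{sec:headon} and \ref{sec:3d}.

\emph{(B1)} On each $\mathcal B_L$ there are coordinates $Y=(t,y)+O_L(\epsilon)$, with
$Y(0)=0$, in which $\bar g=\eta+O_L(\epsilon^2)$. We denote the flat solution
$(Y^*\eta,0)$ by $u_\flat$.

\emph{(B2)} There is a smooth function $\rho$ whose level sets with $\rho\ge h-1$ foliate
each slice by spheres, outside a ball that contains the cap. The outward null expansion
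$\bar\Theta$ of these spheres has the sign of $\rho$. Where $\rho\le0$, the covector
$d\rho$ is causal and $\rho$ does not increase to the future.

\emph{(B3)} On $\mathcal B_L$ we have $\rho=\sigma+O_L(\epsilon)$. Once $\epsilon$ is small
in terms of $L$, we also have there
\begin{equation}\label{eq:margin}
 |D\rho|\,|\bar\Theta|\ge c_0\,\epsilon^2\frac{|\rho|}{1+\rho^2},
\end{equation}
where $D$ is the derivative on the slice and $c_0>0$ is independent of $L$.

Using Eq.~\eqref{eq:h}, we fix $0<\delta<h/5$ and $1<c<4/3$ with
\begin{equation}\label{eq:delta}
 c\,(h+10\delta)(1+|V|)<1-V^z .
\end{equation}
In particular, $h+10\delta<1$.

The pair $\bar u=(\bar g,0)$ is not in general a solution, because $\mathcal G$ sources the
scalar field. As in Ref.~\cite{ER}, we use it as initial data and let the hair grow. We
take $g_*=\bar g$ and $f=(G^{ab}[\bar g],0)$, which is supported in the cap. The residual
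$f-\mathcal F[\bar u]=(0,-\beta'(0)\mathcal G)$ tends to zero in every $H^k$ as
$M\to\infty$. By (P1) we obtain a field $u_1=(g_1,\phi_1)$ with
\begin{equation}\label{eq:u1}
 \|u_1-\bar u\|_{C^k}\le\epsilon^3
\end{equation}
for large $M$, and this difference tends to zero as $M\to\infty$. By (B2) and (P3),
$E[u_1]=0$ for $\rho\ge-8\delta$.

\subsection{Reference field and excision}

On $\mathcal B_7$, let $s=|y-Vt|$, and call the region $s\le\delta$ the \emph{core}. We
place the boosted seed in the coordinates $Y$, so that it is centered at $s=O(\epsilon)$.
Let $u_s$ equal the seed for $s\ge\delta/2$, equal $u_\flat$ for $s\le\delta/4$, and
interpolate between them with a cutoff. By Eq.~\eqref{eq:decay},
$u_s=u_\flat+O(\epsilon^2)$ for large $M$.

We choose three more cutoffs, independent of $\epsilon$ and $M$:
\begin{itemize}
\item $\chi=1$ for $|y|\le5/4$ and $t\le1$, and $\chi=0$ for $|y|\ge7/4$ or $t\ge3/2$;
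\item $\psi=1$ for $|y|\le6$ and $\sigma\ge-7\delta$, and $\psi$ is supported in
$\mathcal B_7$;
\item $\xi=1$ for $\sigma\ge-5\delta$, and $\xi=0$ for $\sigma\le-6\delta$.
\end{itemize}
With $u_\eta=(\eta,0)$, the reference field on the whole slab is
\begin{equation}
 u_*=u_\eta+\psi\left[\chi u_s+(1-\chi)u_1-u_\eta\right].
\end{equation}
It equals $u_\eta+O(\epsilon)$ everywhere, and $u_\flat+O(\epsilon^2)$ where $\psi=1$.

A point with $s\le2\delta$ and $\sigma\ge-6\delta$ has $(1-V^z)t\le h+8\delta$. So by
Eq.~\eqref{eq:delta},
\begin{equation}\label{eq:cone}
 \{s\le2\delta,\ \sigma\ge-6\delta\}\subset\mathcal K\equiv\{|y|+ct<1\}.
\end{equation}
In words, the core passes well inside the large horizon before it leaves the cone
$\mathcal K$.

The error that we must correct is
\begin{equation}
 e=\xi E[u_*]\quad\text{for }|y|\le2,\ s\ge\delta,\qquad e=0\quad\text{elsewhere}.
\end{equation}
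On the support of $\xi$, we have $E[u_*]=0$ in $\mathcal K\cap\{s\ge\delta/2\}$ and for
$7/4\le|y|\le6$. Together with Eq.~\eqref{eq:cone}, this shows that $e$ is smooth and
vanishes in $\mathcal K$ and for $|y|\ge7/4$. Since $E[u_\flat]=0$, we have
$e=O(\epsilon^2)$.

We excise the interior of the small horizon, together with part of the interior of the
large hole. The remaining domain $\mathcal D$ is given by
\begin{equation}\label{eq:excise}
 \rho\ge-4\delta+\delta t/2 ,
\end{equation}
and we denote its slices by $\Sigma_t$. Within $\mathcal B_7$, the domain $\mathcal D$ lies
in the region $\sigma>-5\delta$.

\subsection{Initial data}\label{sec:id}

At $t=0$, the only constraint violation of $u_*$ that concerns us lies in the annulus
$\mathcal A=\{1<|y|<2\}$. We remove it with a correction $v=(\delta\gamma,\delta K)$
supported in $\overline{\mathcal A}$, leaving $\phi$ and $\Pi$ unchanged.

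Let $\mathcal P$ be the linearization of the vacuum constraints about flat data. After a
constant linear change of variables, it consists of the double divergence of one symmetric
tensor and the divergence of another. Mao, Oh and Tao (Sec.~2.2 of Ref.~\cite{MOT})
construct a linear operator $\mathcal S$ with the following properties. It maps sources
supported in $\mathcal A$ to fields supported in $\mathcal A$. Both $\mathcal S$ and its
commutators with the $\partial_i$ are bounded from $H^j\times H^j$ to
$H^{j+2}\times H^{j+1}$, for every $j$. Finally, $\mathcal P\mathcal S$ is the identity on
sources whose ten charges vanish. These charges are the integrals of the scalar source
against $1$ and $y^i$, and of the vector source against the Euclidean Killing fields.

Choose ten smooth sources dual to the charges and supported in a small ball around
$y=(0,0,-3/2)$. This ball lies in the region $\sigma<-6\delta$, which we discard. Let
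$\mathcal Q$ be the projection that removes the charges of a source by subtracting a
combination of these ten. Write $\mathcal C(v)$ for the constraints of the corrected data
in $\mathcal A$, and put $\mathcal R(v)=\mathcal C(v)-\mathcal C(0)-\mathcal Pv$. We solve
\begin{equation}\label{eq:fix}
 v=-\mathcal S\mathcal Q\left[\xi\,\mathcal C(0)+\mathcal R(v)\right].
\end{equation}
The term $\xi\,\mathcal C(0)$ is $O(\epsilon^2)$ and has compact support in $\mathcal A$. The
remainder $\mathcal R(v)$ is supported where $v$ is. The uncorrected data are within
$O(\epsilon)$ of flat data, and $\ell^2\le\epsilon$ for large $M$. The derivative count of
Sec.~\ref{sec:eom} therefore shows that $\mathcal R$ has Lipschitz constant $O(\epsilon)$,
as a map from the ball of radius $\epsilon$ in $H^{k+2}\times H^{k+1}$ to $H^k\times H^k$.
So the iteration $v_n$ for Eq.~\eqref{eq:fix}, started at zero, converges to a solution of
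size $O(\epsilon^2)$. Applying $\mathcal P$ shows that $\mathcal C(v)$ equals
$(1-\xi)\mathcal C(0)$ plus a combination of the ten sources. Hence $\mathcal C(v)=0$ for
$\sigma\ge-5\delta$.

The solution is smooth. To see this, let $\|v\|_j$ be the largest $H^2\times H^1$ norm of a
$j$th derivative of $v$, and suppose the iterates are bounded at all orders below some
$j>k$. Apply $j$ derivatives to the iteration. The commutators with $\mathcal S$, the finite
rank part of $\mathcal Q$, and all but the top order part of the derivative of
$\mathcal R(v_n)$ are controlled by the lower norms. The top order part has coefficients of
size $O(\epsilon)$. Thus $\|v_{n+1}\|_j\le C_2\epsilon\|v_n\|_j+C(j)$, with $C_2$
independent of $j$. By induction the iterates are bounded at every order.

We take the initial lapse and shift from $u_*$, and fix their time derivatives by $C^a=0$.
The Cauchy data then differ from those of $u_*$ by $O(\epsilon^2)$, and only in
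$\overline{\mathcal A}$.

\subsection{Diagnostic quantities}\label{sec:diag}

A surface in a slice, with outward unit normal $\nu$ and mean curvature $H$, has expansion
$\Theta=H+(\gamma^{ij}-\nu^i\nu^j)K_{ij}$. It is a marginally outer trapped surface (MOTS)
if $\Theta=0$. By a \emph{common apparent horizon} we mean a connected MOTS that encloses
both holes. We use the theorem of Andersson and Metzger (Theorem~3.1 of Ref.~\cite{AM}): if
a compact smooth data set has $\Theta<0$ on its inner boundary and $\Theta>0$ on its outer
boundary, then it contains a smooth embedded MOTS homologous to the outer boundary. No
energy condition is required. In a spherical shell, one component of this MOTS surrounds
the inner boundary.

For a function $F$ on a slice, and a unit vector $\nu$ with $DF=|DF|\nu$, define
\begin{equation}
 \mathcal N[F]=(\gamma^{ij}-\nu^i\nu^j)\left(D_iD_jF+|DF|K_{ij}\right).
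\end{equation}
Where $DF\ne0$, this is $|DF|$ times the expansion of the level set. Where $DF=0$, an
inequality for $\mathcal N[F]$ is meant to hold for every $\nu$.

Call a compact domain $\Omega\subset\Sigma_0$ a \emph{trapped region} if its boundary,
apart from $\partial\Sigma_0$, is smooth and has $\Theta\le0$. We have the usual maximum
principle: away from $\partial\Sigma_0$, the restriction of $F$ to $\Omega$ has no local
maximum at which $\mathcal N[F]>0$. Indeed, at an interior maximum $DF=0$ and
$D_iD_jF\le0$. At a boundary maximum, $DF$ is a nonnegative multiple of the outward normal,
and the Laplacian of $F$ along the boundary is nonpositive. This gives
$\mathcal N[F]\le|DF|\Theta\le0$.

\section{Results}\label{sec:res}

Our main result is the following.

\medskip
\noindent\textbf{Theorem.} {\itshape Fix the couplings $\alpha$ and $\beta$, a seed, and one
of the following configurations.
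\begin{enumerate}
\item[(a)] The large hole does not spin. The seed starts at Schwarzschild radius $r_0M$, for
any given $r_0>2$, and moves radially inward with any sufficiently large Lorentz factor.
\item[(b)] The large hole has any given dimensionless spin $|a|<1$. The seed starts above any
given point of its horizon, with any given velocity relative to the Kerr-Schild normal
observer at that point. A number $\tau>0$ is given, and the initial height is $dM$, for any
sufficiently small $d>0$.
\end{enumerate}
Then for every sufficiently large $M$ there is a smooth solution of $E[u]=0$ on $\mathcal D$
with these properties.
\begin{enumerate}
\item[(i)] The initial data are those of the seed near the small hole. Outside a bounded set
they are vacuum Kerr data with $\phi=\Pi=0$. Each hole is bounded by its own MOTS, and no
closed connected surface in $\Sigma_0$ with $\Theta\le0$ encloses both.
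\item[(ii)] For some $t_*<1$, every slice $\Sigma_t$ with $t_*\le t\le2$ contains a common
apparent horizon.
\item[(iii)] Near each point of $\mathcal D$, either the solution is identical to the seed up
to a diffeomorphism, or it is weakly coupled and the MGH equations are strongly hyperbolic.
\item[(iv)] In case (b), the solution continues until Kerr-Schild time $\tau M$, outside a
spacelike surface that lies within the large hole. For $t\ge2$ it is strongly hyperbolic and,
in units with $M=1$, it differs from Kerr by $O(d^{1/2})$ in $C^1$.
\end{enumerate}}
\medskip

The solution contains a copy of the seed out to a radius proportional to $M$, and the rest of
the seed is weakly coupled. So (iii) implies that \emph{the equations are hyperbolic at every
point of the merger if and only if they are hyperbolic at every point of the seed}. Here
``hyperbolic at a point'' can mean strong hyperbolicity in some MGH gauge, or hyperbolicity of
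the gauge invariant characteristic polynomial of Ref.~\cite{Reall}.

We first prove (i)--(iii) from (B1)--(B3). We then verify (B1)--(B3) for the two
configurations, and prove (iv).

\subsection{Evolution and hyperbolicity}

With the data of Sec.~\ref{sec:id} and the reference metric $g_*$, we solve
\begin{equation}\label{eq:local}
 \mathcal F[u]=E[u_*]-e .
\end{equation}
Since $\mathcal F[u_*]=E[u_*]$, the residual of $u_*$ is $O(\epsilon^2)$. The bounds on $u_*$
are uniform in $\epsilon$ and $M$. By (P1), the solution exists for $0\le t\le2$ and
\begin{equation}\label{eq:close}
 u=u_*+O(\epsilon^2).
\end{equation}
The error $e$ and the correction to the data both vanish in $\mathcal K$ and for $|y|\ge2$. By
(P2), and because $2+2c<5$,
\begin{equation}\label{eq:exact}
 u=u_*\quad\text{in }\mathcal K\text{ and for }|y|\ge5 .
\end{equation}

Now consider the part of $\mathcal B_6$ with $\rho\ge-4\delta$. Outside the core, the right side
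of Eq.~\eqref{eq:local} vanishes there. Near the core, and for $|y|\ge5$, we have $C^a=0$ by
Eqs.~\eqref{eq:cone} and \eqref{eq:exact}. So $C^a$ obeys its homogeneous wave equation
throughout this region. The boundary $\rho=-4\delta$ is spacelike for $\hat g$, since
$\hat g^{ab}\partial_a\rho\,\partial_b\rho=-\hat A+O(\epsilon)$. By (P3), $E[u]=0$ in this region
outside the core.

We define the solution on $\mathcal D$ to be the true seed in the core, $u$ in the rest of
$\mathcal B_6$, and $u_1$ elsewhere. By Eqs.~\eqref{eq:cone} and \eqref{eq:exact}, the pieces
agree on open overlaps. The slices are spacelike in the core, because $dt=dY^0+O(\epsilon)$ and
$dY^0$ is uniformly timelike for the seed. Outside the core the fields are bounded uniformly in
$M$, while $\ell\to0$. This proves (iii).

No information enters through the excision surface, Eq.~\eqref{eq:excise}, outside the core. Its
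normal $d\rho-\delta\,dt/2$ is timelike for $\bar g$ by (B2). It remains timelike for $g$, by
Eq.~\eqref{eq:close} in $\mathcal B_6$ and by taking $M$ large elsewhere. The physical
characteristic cones approach those of $g$ as $\ell\to0$.

\subsection{Formation of a common horizon}

The gluing changes expansions by $O(\epsilon^2)$, which is as large as the expansion in
Eq.~\eqref{eq:margin}. The level sets of $\rho$ may therefore fail to be barriers. We repair them
with the function
\begin{equation}
 w=b\,\omega(s/L)\,s^{1/2},\qquad b=B\epsilon^2,\qquad s=|y-Vt|,
\end{equation}
on $\mathcal B_{L+2}$, and set $w=0$ in the rest of $\mathcal D$. Here $L\ge14$, and $\omega$ is a
cutoff equal to 1 on $[0,1/2]$ and to 0 on $[1,\infty)$. We choose $B$, $L$, $\epsilon$ and $M$ in
that order. In particular, we can assume $w<\delta/4$.

Let $s_1=b^2/400$ and $s_2=b^2/16$. We consider points with $s\ge s_1$ on the initial slice, and
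points with $s\ge\delta/2$ on the later slices. For large $M$, Eqs.~\eqref{eq:decay},
\eqref{eq:u1} and \eqref{eq:close} show that $g-\bar g$ is $O(\epsilon^2)$ in $C^1$ at these points
when $|y|\le5$. It is $O(\epsilon^3)$ in the rest of $\mathcal B_{L+2}$.

By (B1) and (B3), both $D_iD_j\rho$ and $K_{ij}$ are $O_L(\epsilon)$. Adding $\pm w$ to $\rho$
changes $\nu$ and $|D\rho|$ by at most a constant times $|\partial w|$. Therefore
\begin{align}
 \mathcal N[\rho\pm w]&=\bar{\mathcal N}[\rho]\pm(\gamma^{ij}-\nu^i\nu^j)D_iD_jw+\mathcal E,
 \label{eq:N}\\
 |\mathcal E|&\le C_0\epsilon^2\,\mathbf 1_{|y|\le5}+O_L(\epsilon|\partial w|+\epsilon^3),
\end{align}
where $\bar{\mathcal N}[\rho]=|D\rho|\bar\Theta$ is computed with $\bar g$. The constant $C_0$ is
independent of $B$ and $L$.

The Euclidean Hessian of $s^{1/2}$ has eigenvalues $s^{-3/2}(\frac12,\frac12,-\frac14)$. Its trace
over any two-plane is thus at least $s^{-3/2}/4$. For $s\le L/2$ and small $\epsilon$, this absorbs
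the $O_L(\epsilon)$ corrections to the metric and connection, as well as the term
$O_L(\epsilon|\partial w|)$, and leaves at least $bs^{-3/2}/5$. In the region $|y|\le5$ we have
$s\le7$, so what is left exceeds $B\epsilon^2/100$. We fix $B>100C_0$.

For $L/2\le s\le L$, the Hessian of $w$ is bounded by a fixed multiple of $B\epsilon^2L^{-3/2}$. By
Eq.~\eqref{eq:margin}, $|\bar{\mathcal N}[\rho]|$ is at least a fixed multiple of $\epsilon^2/L$
wherever $|\rho|\ge\delta/2$ in $\mathcal B_{L+2}$. So this term dominates the Hessian once $L$ is
large, and it dominates the $O_L(\epsilon^3)$ errors once $\epsilon$ is small. We conclude that
\begin{equation}\label{eq:signs}
 \mathcal N[\rho+w]>0\quad\text{for }\rho\ge\delta/2,\qquad
 \mathcal N[\rho-w]<0\quad\text{for }\rho\le-\delta/2 .
\end{equation}
Outside $\mathcal B_{L+2}$, these inequalities hold on all of $\Sigma_0$ by (B2), because the data
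there are exactly those of $\bar g$. On the later slices they hold on the compact set
$\delta/2\le|\rho|\le2\delta$ for large $M$, which is all we need.

\emph{The initial slice.} The boundary of the seed is a MOTS, since it is a section of a Killing
horizon. The surfaces $\rho-w=-\delta$ and $\rho+w=\delta$ are small deformations of level sets of
$\rho$, and they stay away from the small hole because $h>5\delta$. By Eq.~\eqref{eq:signs} they
have $\Theta<0$ and $\Theta>0$, respectively. The theorem of Sec.~\ref{sec:diag} gives a MOTS between
them, which surrounds the large hole only.

Next let $\Omega$ be any trapped region, and put $F=\rho+w$. Let $\rho_0>\delta$ be the value of
$\rho$ at $y=0$. By the maximum principle and Eq.~\eqref{eq:signs}, the maximum of $F$ on
$\Omega\cap\{s\ge s_1\}$ is attained either on $s=s_1$ or where $\rho<\delta/2$. In the second case
it is less than $\delta$. Using $|\partial\rho|\le2$ near the origin, we find
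\begin{equation}
 F\le\rho_0+\frac{b^2}{200}+\frac{b^2}{20}\quad\text{on }s=s_1,\qquad
 F\ge\rho_0-\frac{b^2}{8}+\frac{b^2}{4}\quad\text{on }s=s_2 .
\end{equation}
The second bound is larger than the first, so $\Omega$ does not meet the sphere $s=s_2$. The part of
$\Omega$ outside this sphere is then a trapped region by itself. On that part, the maximum of $F$ can
only occur where $\rho<\delta/2$. Hence
\begin{equation}
 \Omega\subset\{\rho<\delta\}\cup\{s<s_2\}.
\end{equation}
These two sets are disjoint, and each contains one of the holes. A connected surface with
$\Theta\le0$ enclosing both holes would bound a connected trapped region that meets both sets. This
proves (i).

\emph{The later slices.} Let $t_*=(h+2\delta)/(1-V^z)$, which is less than 1 by
Eq.~\eqref{eq:delta}. For $t\ge t_*$, the point $y=Vt$ has $\sigma\le-2\delta$. The sphere
$\rho-w=-\delta$ therefore stays in $s\ge\delta/2$. It encloses the excision surface and whatever part
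of the small horizon has not yet been excised. By Eq.~\eqref{eq:signs} it has $\Theta<0$, while the
sphere $\rho+w=\delta$ has $\Theta>0$. The MOTS between them is a common apparent horizon, which proves
(ii).

\subsection{Head-on binary black hole mergers}\label{sec:headon}

We now verify (B1)--(B3) for configuration (a). In units with $M=1$, the Schwarzschild metric in
Kerr-Schild form is
\begin{equation}
 g_{\rm S}=-dT^2+dx\cdot dx+\frac2r\,dv^2,\qquad r=|x|,\quad v=T+r .
\end{equation}
We form the cap by multiplying the last term by a cutoff that vanishes near $r=0$ and equals 1 for
$r\ge1/4$. Since the coefficient of $dv^2$ is nonnegative, every spacelike hyperplane of the flat metric
is uniformly spacelike for $g_{\rm S}$.

Let $d_0=r_0-1$, and define $(t,y)$ by
\begin{equation}\label{eq:boost}
 \frac{x^3-T}{2}=r_0+d_0(z-t),\qquad x^3+T=\frac{\epsilon^2}{2d_0}(z+t),\qquad
 (x^1,x^2)=\epsilon(y^1,y^2).
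\end{equation}
This is a Poincar\'e transformation followed by a rescaling by $\epsilon$. The origin lies at $r=r_0$, and
the line $y=0$ moves inward with Lorentz factor $d_0/\epsilon+\epsilon/(4d_0)$. We take
\begin{equation}
 \bar g=\epsilon^{-2}g_{\rm S},\qquad V=0,\qquad h=\frac{r_0-2}{r_0-1}<1 ,
\end{equation}
so Eq.~\eqref{eq:h} holds for every $r_0>2$.

On $\mathcal B_L$ we have $x^3\ge1-O(\epsilon^2)$, and hence
\begin{equation}\label{eq:rv}
 r=2+d_0\sigma+O_L(\epsilon^2),\qquad
 v=x^3+T+\frac{(x^1)^2+(x^2)^2}{r+x^3}=O_L(\epsilon^2).
\end{equation}
The term $2\epsilon^{-2}dv^2/r$ is therefore $O_L(\epsilon^2)$. This gives (B1), with $Y=(t,y)$.

For $\rho$ we use the outgoing light cones. Let $\Upsilon(r)=(r/2-1)e^{r/2}$, which is increasing for
$r>0$, and define $\rho$ through the Kruskal coordinate $\mathcal U$:
\begin{equation}
 \Upsilon(2+d_0\rho)=\mathcal U\equiv\Upsilon(r)e^{-v/4}=(r/2-1)e^{(r-T)/4}.
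\end{equation}
Then $d\rho$ is null, $\rho$ does not increase to the future, and $\rho$ has the sign of $r-2$.

Each slice has the form $T=T_0-v_0x^3$, with $0<v_0<1$ and $T_0=O(\epsilon^2)$. Along a ray from $x=0$ at
polar angle $\vartheta$, the derivative of $\mathcal U$ is a positive multiple of
$2+(r/2-1)(1+v_0\cos\vartheta)$, which is positive. Also $\mathcal U\to\infty$ along the ray. For $r\le1/4$
we have $\mathcal U\le-\frac78e^{-T_0/4}<\Upsilon(1)$, and $\mathcal U=\Upsilon(1)$ is the level
$\rho=h-1$. So the level sets with $\rho\ge h-1$ are nested spheres that surround the cap.

These spheres are sections of light cones, so their expansion along the generator
$k^a=\bar g^{ab}\partial_b\rho$ is $2k^a\partial_ar/r$. In the coordinates $(v,r)$, the null condition reads
$\partial_v\rho=-\frac12(1-2/r)\partial_r\rho$. This gives
\begin{equation}
 |D\rho|\,\bar\Theta=\epsilon^2\,\frac{r-2}{r^2}\,\partial_r\rho ,\qquad\partial_r\rho>0,
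\end{equation}
which completes (B2). On $\mathcal B_L$, Eq.~\eqref{eq:rv} gives $\rho=\sigma+O_L(\epsilon^2)$ and
\begin{equation}
 |D\rho|\,\bar\Theta=\frac{\epsilon^2\rho}{(2+d_0\rho)^2}\left[1+O_L(\epsilon^2)\right],
\end{equation}
which is (B3). This proves the theorem in case (a).

The small hole thus falls from an arbitrarily large radius through the whole strong field region of its
companion. In its own frame, that distance is Lorentz contracted to order $\epsilon M$, which is still large
compared to the size of the seed.

\subsection{3D results: merger with a spinning black hole}\label{sec:3d}

For configuration (b), we again set $M=1$ and write the Kerr metric $g_{\rm K}$ in Kerr-Schild coordinates
$(T,x)$, with $T=v-r$. We form the cap by cutting off the Kerr-Schild term in $r<1$. This lies inside the
horizon radius $r_+=1+\sqrt{1-a^2}$.

Let $o$ be the given point of the horizon at $T=0$, and choose $h$ to satisfy Eq.~\eqref{eq:h} for the given
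$V$. We choose affine coordinates $(t,y)$ such that $t$ is a multiple of $T$, the point $o$ is at
$y=(0,0,-h)$, and $\bar g=\epsilon^{-2}g_{\rm K}$ equals $\eta$ at $o$. We take $\partial_z$ to be the
outward normal to the horizon there. The initial height is then $d=h\epsilon$. Riemann normal coordinates at
$o$, rescaled and translated, provide the coordinates $Y$ of (B1).

We set $\rho=(r-r_+)/(\epsilon\varkappa)$, where $\varkappa$ is the norm of the spatial gradient of $r$ at $o$
in the unscaled metric. Since $dr$ is null at $o$, we have $\rho=\sigma+O_L(\epsilon)$. The covector $dr$ is
timelike just inside the horizon.

To find the expansion, let $\Delta=r^2-2r+a^2$ and $\Lambda=(r^2+a^2)^2-\Delta a^2\sin^2\vartheta$. In ingoing
coordinates $(v,r,\vartheta,\varphi)$, a sphere of constant $v$ and $r$ has a diagonal metric with area element
$\sqrt\Lambda\sin\vartheta$. Its outgoing null conormal is proportional to
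$dr-\Delta\,dv/(r^2+a^2+\sqrt\Lambda)$. The corresponding vector $k$, normalized by $k^v=1$, has
$k^\vartheta=0$ and $k^r=\Delta/(r^2+a^2+\sqrt\Lambda)$. Its components do not depend on $v$ or $\varphi$. The
expansion along $k$ is therefore
\begin{equation}
 k^r\partial_r\ln\sqrt\Lambda=\frac{\Delta\,\partial_r\Lambda}{2\Lambda\,(r^2+a^2+\sqrt\Lambda)},
 \qquad\partial_r\Lambda=4r(r^2+a^2)-2(r-1)a^2\sin^2\vartheta>0 .
\end{equation}
For $r>1$ this is a smooth positive function times $r-r_+$, which gives (B2). Rescaling multiplies expansions
by $\epsilon$. So on $\mathcal B_L$, the quantity $|D\rho|\bar\Theta/(\epsilon^2\rho)$ tends to a positive
constant as $\epsilon\to0$, which gives (B3). Statements (i)--(iii) follow.

It remains to prove (iv), for which we keep the units with $M=1$. The construction of $u_1$ works equally well
up to $T=\tau$. At $t=2$ the core has been excised, and $u_*=u_1$ wherever $\psi=1$. We restart the evolution at
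this time from the Cauchy data of $u_1+\xi(u-u_1)$, where the second term is set to zero outside
$\mathcal B_6$. We use the reference metric $g_1$ and the source $f=E[u_1]$. Near $\Sigma_2$ this is the same
equation as before, with the same data, so the two solutions join smoothly.

The perturbation of the data has amplitude $O(\epsilon^2)$, and it is supported in, and varies on the scale of, a
region of size $O(\epsilon)$. Its norm in $H^j\times H^{j-1}$ is thus $O(\epsilon^{7/2-j})$, uniformly in $M$.
This is small for $j\le3$, but not at the higher orders needed in (P1). We therefore proceed in two steps.

First we solve the restarted problem with $\ell=0$ in $\mathcal F$, and call the solution $u_0$. This system is
quasilinear, with principal coefficients that depend only on $g$. For such a system the $H^j$ energy estimates,
and the continuation criterion, involve only the $C^1$ norm of the perturbation~\cite{Taylor,Metivier}. The
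residual of $u_1$ is $O(\ell^2)$, and $H^3$ controls $C^1$. So for small $\epsilon$ and large $M$, a bootstrap
argument shows that $u_0$ exists up to $T=\tau$, with
\begin{equation}
 \|u_0-u_1\|_{H^j}+\|\partial_T(u_0-u_1)\|_{H^{j-1}}\le C(j,\tau)\,\epsilon^{7/2-j},\qquad2\le j\le k .
\end{equation}
For fixed $\epsilon$, these bounds are uniform in $M$.

Second, we restore the coupling by applying (P1) about $u_0$. The residual is again $O(\ell^2)$. For large $M$ we
obtain a strongly hyperbolic solution up to $T=\tau$. By Sobolev embedding, it differs from Kerr by
$O(\epsilon^{3/2})$ in $C^0$ and by $O(\epsilon^{1/2})$ in $C^1$.

On the surface $\rho=-3\delta$, the quantity $g_{\rm K}^{ab}\partial_ar\,\partial_br$ is negative and of order
$\epsilon$. This dominates the $O(\epsilon^{3/2})$ correction, so the surface is spacelike for $g$. By (P3), the
full equations hold outside it. This proves (iv).

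\section{Discussion and Conclusion}\label{sec:disc}

We have shown that every stationary black hole of ESGB gravity can merge with a sufficiently massive companion, in
an exact solution that is hyperbolic whenever the isolated black hole is. The same holds with an $\alpha X^2$ term
and for any coupling function $\beta$. In the shift-symmetric theory, this includes any hyperbolic static black hole
with a coupling above the value $\lambda/m^2=0.18$ reached in Ref.~\cite{ER}. It follows that no bound on the
coupling that is stronger than the single black hole bound can be necessary for all mergers. The theorem also shows
that the geometry assumed in Ref.~\cite{FLR} is realized exactly, near the small hole, at finite mass ratio.

The result has several limitations. The required mass ratio is not explicit, and the proof makes it very large. The
data are special, since the tidal field has been removed near the small hole. We do not show that nearby data behave
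in the same way, which would require well-posedness on the seed and, for uniform control, its stability. The head-on
solutions are followed only until shortly after the common horizon forms. We locate apparent horizons, and have no
result on event horizons, which would require global control of the exterior. Finally, outside the range of
Appendix~\ref{app:seed}, we rely on numerical work for the existence of hairy seeds. Deciding whether a given seed is
hyperbolic is a separate problem, though one that concerns only a stationary solution.

The main open question is whether hyperbolicity survives when the small hole feels a tidal field for a time of order
$M$. Stability estimates for hairy black holes might allow the methods of Ref.~\cite{Hintz} to answer it. For comparable
masses the holes deform each other at leading order, and the threshold for the binary may well be lower than that for a
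single hole.

\appendix

\section{Energy estimates for the modified harmonic equations}\label{app:energy}

Let $P_u$ be the second order part of the linearization of $\mathcal F$ at $u$. Kov\'acs and Reall~\cite{KR} prove the
following. Suppose that the null cones of $\tilde g^{ab}$ and $\hat g^{ab}$ are disjoint and lie outside that of
$g^{ab}$, that the slices are spacelike for $g$, and that the higher derivative contributions to the principal symbol are
sufficiently small. Then the first order reduction of the symbol of $P_u$ has a positive symmetrizer, which is smooth in
the spatial covector and in the background fields.

Our auxiliary metrics satisfy the cone condition. The proof in Ref.~\cite{KR} is pointwise, and uses symmetries of the
symbol that hold whether or not $u$ is a solution~\cite{Reall}. That reference takes $\partial_t$ to be timelike. This is
no restriction, because a change of shift only conjugates the first order symbol and adds a multiple of the identity to
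it.

The standard theory of symmetrizable systems~\cite{KR,Taylor,Metivier} then gives local existence for $\mathcal F[u]=f$.
Smooth solutions continue, and remain smooth, as long as a sufficiently high Sobolev norm stays bounded and the coupling
stays weak. The theory also gives
\begin{equation}\label{eq:energy}
 \|(W,\partial W)(t)\|_{L^2}\le C_3\left(\|(W,\partial W)(0)\|_{L^2}+\int_0^t\|P_uW\|_{L^2}\,dt'\right),
\end{equation}
where $C_3$ depends on $t_0$ and on finitely many bounds for $u$.

To prove (P1), let $\mathcal I_n(t)$ be the $H^{n+1}\times H^n$ norm of $(u-u_0,\partial_t(u-u_0))$, with $n$ large, and
assume that it is small. Apply up to $n$ spatial derivatives to $\mathcal F[u]-\mathcal F[u_0]=f-\mathcal F[u_0]$. The top
order term is $P_u$ acting on the corresponding derivative of $u-u_0$. In the other terms we use the equation to eliminate
second time derivatives. By the Moser inequalities, those terms are bounded in $L^2$ by a multiple of
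$\mathcal I_n+\mathfrak e$, provided $k\ge n+1$. Equation~\eqref{eq:energy} and Gr\"onwall's inequality then bound
$\mathcal I_n$ by a multiple of $\mathfrak e$. For small $\mathfrak e$ this improves the assumption, so the solution extends
over the slab. Sobolev embedding and the equation give the $C^j$ bound.

To prove (P2), let $W=(u-u_*,\partial(u-u_*))$. Differentiating $\mathcal F[u]=\mathcal F[u_*]$ once shows that, in the
cone,
\begin{equation}\label{eq:ineq}
 |P_{u_*}W|\le C_4\left(|W|+|\partial W|\right).
\end{equation}
The base is noncharacteristic, so $W$ vanishes to all orders on it. We extend $W$ by zero to $t<0$, and we extend $u_*$ to a
bounded field whose metric stays close to $\eta$. For $\mu>0$, consider the slices
\begin{equation}
 t=t'+\left(R_0-\sqrt{|y-y_0|^2+\mu^2}\right)/c,\qquad t'\le0 .
\end{equation}
Their slope is less than $1/c$, so they are uniformly spacelike. For small $\ell$, Eq.~\eqref{eq:energy} therefore holds for
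this foliation. On these slices $W$ is smooth, has compact support, and obeys Eq.~\eqref{eq:ineq}. It vanishes for
$t'\le-R_0/c$. Gr\"onwall's inequality gives $W=0$ for all $t'\le0$, and letting $\mu\to0$ covers the cone.

\section{Static hairy seeds}\label{app:seed}

Here we show that the static solutions found in Ref.~\cite{SZ} exist, and are seeds, when $|\lambda|$ is small compared to
the square of the horizon radius. The notation is local to this appendix. Take $\alpha=0$, $\beta=\lambda\phi$ and
\begin{equation}
 ds^2=-N^2f\,dt^2+dr^2/f+r^2d\Omega^2,\qquad p=\phi' .
\end{equation}
The reduced Lagrangian is $N(1-f-rf')-\frac12Nr^2fp^2-4\lambda p(f-1)(Nf'+2fN')$. Define
\begin{equation}
 W=r-4\lambda(3f-1)p,\qquad k=\frac{1-f+\frac12r^2fp^2}{W},\qquad J=r^2fp+4\lambda(f-1)k .
\end{equation}
The Euler-Lagrange equations are equivalent to
\begin{equation}\label{eq:static}
 \frac{N'}{N}=\frac{\frac12r^2p^2-4\lambda(f-1)p'}{W},\qquad f'=k-2f\frac{N'}{N},\qquad(NJ)'=0 .
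\end{equation}
The angular field equation follows from these by the Bianchi identity.

Eliminating $N'$ and $f'$ from the last equation gives
\begin{equation}
 \left[J_p-\frac{4\lambda(f-1)}{W}(J-2fJ_f)\right]p'=-S,\qquad
 S=J_r+kJ_f+\frac{r^2p^2}{2W}(J-2fJ_f),
\end{equation}
where subscripts denote partial derivatives. At $f=0$ we have $J=-4\lambda/W$ and $J_p=16\lambda^2/W^2$, so the bracket
vanishes. It therefore equals $fD$, with $D$ smooth. At $\lambda=0$ we have $D=r^2$ and $S=rp(1+f)$.

With a dot denoting $f\,d/dr$, the equations become a smooth autonomous system
\begin{equation}
 \dot r=f,\qquad\dot f=f\Phi(r,f,p,\lambda),\qquad\dot p=-S/D,
\end{equation}
where $\Phi(1,0,0,0)=1$. For small $\lambda$ it has an equilibrium with $r=1$, $f=0$ and $p$ small. The eigenvalues there are
close to $1$, $0$ and $-1$. The unstable curve belonging to the first eigenvalue is smooth, depends continuously on
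$\lambda$, and is transverse to the invariant plane $f=0$. Along it $df/dr=\Phi>0$, so $f$, $p$ and $\ln N$ are smooth
functions of $r$ across $r=1$. For $\lambda=0$ this is the Schwarzschild solution. By continuous dependence, the solution
extends to $r=2$ for small $\lambda$, with $f>0$ for $r>1$.

For $r\ge2$, set $x=1/r$, $f=1-x\mu$ and $p=x^2q$. Then $N'/N$ and $k-x^2\mu$ are both $x^3$ times smooth functions, and
$f'=x^2\mu+x^3d\mu/dx$. So the last two equations of \eqref{eq:static} form a system for $d\mu/dx$ and $dq/dx$ that is smooth
on $0\le x\le1/2$. At $\lambda=0$ its coefficient matrix is triangular, with diagonal entries $1$ and $f$, so it is invertible
for small $\lambda$. By continuous dependence, $\mu$, $q$, $\ln N$ and $\phi$ are smooth up to $x=0$. Normalizing $N=1$ and
$\phi=0$ there gives Eq.~\eqref{eq:decay}.

Passing to an ingoing time coordinate near $r=1$ produces a seed. Its scalar charge $q(0)$ equals the constant $NJ$, which is
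$-4\lambda N/W$ on the horizon and so is nonzero for $\lambda\ne0$. For small $\lambda$ the seed is weakly coupled. The mergers
built from it are then hyperbolic everywhere.

\end{document}
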